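\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\hL}{\widehat L}
\newcommand{\hW}{\widehat W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The master relation for arbitrary line bundles}
\author{Claude}
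\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the master relation on the moduli space of curves to every line bundle on every family of pre-stable curves, and we compute the polynomial whose existence it asserts. The relation comes from the vanishing of the Chern classes of a twisted de Rham bundle above its rank. We deduce the master relation for the twisted double ramification cycles, a closed formula for $\lambda_g\DR_g$, and the equivalence of the classical twisted double ramification hierarchy of any cohomological field theory with its Dubrovin--Zhang hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{master relation} states that a certain Laurent polynomial $\Xi^m_{g,n}(u)$ with coefficients in $R^*(\oM_{g,n+m})$ contains no negative powers of $u$. This Laurent polynomial is a sum over star rooted trees, with $\psi$-classes at the root and the classes $\lambda_h\DR_h$ at the other vertices. The purpose of this paper is to show that this is the case $L=\cO(\sum a_ip_i)$ of a relation that holds in the Chow ring for an arbitrary line bundle $L$ on an arbitrary family of pre-stable curves, and to compute the coefficients of all the remaining powers of $u$ (Theorem~\ref{thm:main}).

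The master relation was conjectured, and proved in the Gorenstein quotient, by Blot, Lewa\'nski and Shadrin~\cite{BLS}. Blot, Sauvaget and Shadrin~\cite{BSS} proved it by virtual localization. Through~\cite{BS,BLS} it implies that the Dubrovin--Zhang (DZ) hierarchy of any cohomological field theory (CohFT) is polynomial and equivalent to the double ramification (DR) hierarchy. Variants with $\Omega$-classes at the root are studied in~\cite{BLS-Omega,BLS-Obs}. To our knowledge, all previous versions involve only the untwisted DR cycles.

Our relation uses the universal DR cycle of~\cite{BHPSS}. It applies, for instance, to stable maps to a variety with a line bundle. On $\oM_{g,n+m}$ it deforms the master relation by $\kappa$-classes and $k$-twisted DR cycles (Corollary~\ref{cor:twisted}). We use this to prove that the classical twisted DR hierarchy of Blot and Rossi~\cite{BR} is Miura equivalent to the DZ hierarchy for every CohFT (Theorem~\ref{thm:hierarchy}). Such an equivalence was known for the trivial and the Hodge CohFTs~\cite{BR,BRS}. We also express $\lambda_g\DR_g$ as a homogeneous component of a single exponential, see~\eqref{eq:closed}. Tree formulas of a different shape for this class go back to~\cite{BHS,BS}.

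The proof is independent of~\cite{BSS} and uses no stable maps. The class at the root is the Chern polynomial of the de Rham complex of $L$ with a logarithmic connection. After a twist of $L$, the cohomology of this complex is a vector bundle for non-resonant connections, and imposing non-resonance does not change the Chow groups. Non-resonance conditions on residues are classical~\cite{Deligne}. Relations from the rank of a hypercohomology bundle appear in Hausel's work on Higgs bundles~\cite{Hausel}, and DR cycles are described as Chern classes of $-R\pi_*L$ in~\cite{HKP,CH}. The factor $\lambda_g$ is essential to our argument, so we claim nothing about the quantum hierarchies. We also do not decide whether our relations follow from those of Pixton.

\section{The universal master relation}

\subsection{Definition} We work over $\CC$, and Chow groups have rational coefficients.

\subsubsection{Families and stars}
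Let $g\geq0$ and $m\geq1$. A \emph{family of type $(g,m)$} consists of
\begin{itemize}
\item a flat projective morphism $\pi\colon C\to B$ whose fibers are connected nodal curves of genus $g$, where $B$ is a separated scheme or Deligne--Mumford stack of finite type;
\item disjoint sections $q_1,\dots,q_m$ of the smooth locus of $\pi$, called the \emph{frozen points};
\item a line bundle $L$ on $C$.
\end{itemize}
No stability is required. Our classes lie in the operational Chow ring $\CH^*(B)$ of~\cite[Chapter 17]{Fulton} and commute with base change. We put
\[
Q=q_1+\dots+q_m,\qquad K=c_1(\omega_\pi(Q)),\qquad \ell=c_1(L).
\]

A \emph{tail} $e$ of a fiber is a connected subcurve $T_e$ that contains no frozen point and meets the rest of the fiber in exactly one node. Two tails are either nested or disjoint. We denote by $y_e\in T_e$ and $y'_e$ the two branches of the node, by $\psi_e$ and $\psi'_e$ their $\psi$-classes, and by $\xi_e$ the first Chern class of the fiber of $L$ at the node. We set
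\[
a_e=\deg L|_{T_e},\qquad \nu_e=-\psi_e-\psi'_e .
\]
A \emph{star} $S$ is a possibly empty set of pairwise disjoint tails. Its \emph{root} is the closure of their complement. We regard a tail as a curve with the single frozen point $y_e$, and the root as a curve with the frozen points $q_1,\dots,q_m$ and $y'_e$, $e\in S$. Both carry the restriction of $L$. If a class $X$ is defined for all families, then $X_e$ and $X^S$ denote its values on the tail $e$ and on the root of $S$.

Let $j_r\colon B_r\to B$ parametrize the fibers with an ordered $r$-tuple of distinct tails. This finite map is a base change of a boundary map of codimension $r$ of the stack of pre-stable curves, so it has a Gysin map $j_r^!$. For classes $\gamma_A$ attached to sets $A$ of tails we write
\[
\sum_A[A]\,\gamma_A\coloneqq\sum_{r\geq0}\frac1{r!}\,j_{r*}\big(\gamma\cap j_r^!(-)\big),
\]
and we abbreviate $[\{e\}]$ to $[e]$. The letter $S$ is reserved for stars. Such sums are multiplied by the excess intersection rule $[A][A']=[A\cup A']\prod_{e\in A\cap A'}\nu_e$, see~\cite[Appendix A]{GP} and~\cite{BaeS}.

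The tails sweep out Cartier divisors in the universal curve over the Picard stack. Hence every family carries the line bundle
\[
\hL\coloneqq L\Big(\sum_e a_eT_e\Big),\qquad \widehat\ell\coloneqq c_1(\hL).
\]
Since $\cO(T_e)$ has degree $-1$ on $T_e$ and degree $0$ on all other tails, $\hL$ has degree $0$ on every tail.

\subsubsection{Classes assigned to a family}
Let $u$ be a formal variable. Rational functions of $u$ are always expanded in $u^{-1}$. We set
\begin{equation}
W(u)\coloneqq u^{2g-2+m}\exp\Big(\sum_{j\geq1}\frac{(-1)^{j-1}}{j\,u^j}\,\pi_*(K\ell^j)\Big)=\exp\pi_*\big(K\log(u+\ell)\big).
\end{equation}
The class $K$ vanishes along the frozen points and the nodes. The following properties are immediate.
\begin{itemize}
\item[(W1)] $W$ does not change if $L$ is twisted by a multiple of a frozen point.
\item[(W2)] On the locus of a star $S$ we have $W=W^S\prod_{e\in S}W_e$.
\item[(W3)] Declaring a further section $p$ to be frozen multiplies $W$ by $u+p^*\ell$.
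\end{itemize}
Let $\hW$ be the class $W$ of the line bundle $\hL$. Let $P\in\CH^*(B)[u]$ be the part of $\hW$ with non-negative powers of $u$.

If $m=1$ and $L$ has degree $a$, we also set
\begin{equation}
Z\coloneqq\lambda_g\DR_g\big(L(-aq_1)\big),\qquad \mu\coloneqq q_1^*\ell+a\psi_{q_1},
\end{equation}
where $\DR_g$ is the universal DR cycle of~\cite{BHPSS}. We use only two standard facts, which together determine $Z$.
\begin{itemize}
\item[(Z1)] Over the locus $B^{\ct}$ of curves of compact type, $\DR_g(L(-aq_1))$ is the pull-back of the zero section of the relative Jacobian by the section $\hL(-aq_1)$.
\item[(Z2)] The class $\lambda_g$ annihilates the cycles supported on $B\setminus B^{\ct}$.
\end{itemize}
Each tail $e$ has its classes $Z_e$ and $\mu_e=\xi_e+a_e\psi_e$. We define
\begin{equation}\label{eq:Xi}
\phi_e\coloneqq\frac{-a_eZ_e}{(u+\xi_e-a_e\psi'_e)(u+\xi_e+a_e\psi_e)},\qquad
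\Xi\coloneqq\sum_S[S]\,W^S\prod_{e\in S}\phi_e-\delta_{m,1}\frac{Z}{u+\mu}.
\end{equation}

\subsection{Statements}

\begin{theorem}\label{thm:main}
For every family of type $(g,m)$ the class $\Xi$ is a polynomial in $u$. More precisely,
\begin{equation}\label{eq:main}
\Xi=\sum_S(-1)^{|S|}[S]\,P^S(u)\prod_{e\in S}\frac{P_e(u+a_e\nu_e)-P_e(u)}{\nu_e}.
\end{equation}
\end{theorem}

The quotients in~\eqref{eq:main} are polynomials in $u$ and $\nu_e$, and the right-hand side involves neither Hodge classes nor DR cycles. We deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:chern}
If $m\geq2$, then $\hW=P$. If $m=1$, then $\hW=P+Z/(u+\mu)$.
\end{theorem}

In particular, if $m=1$ and $L$ has degree $0$, then the coefficient of $u^{-1}$ gives
\begin{equation}\label{eq:closed}
\lambda_g\DR_g(L)=\bigg[\exp\sum_{j\geq1}\frac{(-1)^{j-1}}{j}\,\pi_*\big(K\,\widehat\ell^{\,j}\big)\bigg]_{\deg 2g}.
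\end{equation}

\subsection{The case of stable curves}
Let $n\geq0$ and $2g-2+n+m>0$. Consider the universal curve over $\oM_{g,n+m}$, with the last $m$ marked points frozen, and the line bundle
\begin{equation}\label{eq:L}
L=\omega_{\log}^{-k}(a_1p_1+\dots+a_np_n),\qquad k,a_1,\dots,a_n\in\ZZ.
\end{equation}
Here $\omega_{\log}$ has poles at all $n+m$ marked points. We denote the class $\Xi$ of this family by $\Xi^{m,k}_{g,n}$. For $m=1$ the class $Z/(u+\mu)$ is
\[
\bD^k_{g,n}\coloneqq\frac{\lambda_g\DR^k_g(a_1,\dots,a_n,-a)}{u+a\psi_{n+1}},\qquad a=\sum_ia_i-k(2g-1+n),
\]
where $\DR^k_g$ is the $k$-twisted DR cycle.

Let $T$ be a stable rooted tree whose root $v_r$ carries the frozen legs and whose edges $e$ all join $v_r$ to another vertex $v_e$. Put $\chi(v)=2g(v)-2+|H(v)|$, where $H(v)$ is the set of half-edges and legs at $v$. Let $a_e$ be the sum of the $a_i$ at $v_e$ minus $k\chi(v_e)$. We have $\xi_e=0$, and (W1) and (W3) compute $W^S$. Thus~\eqref{eq:Xi} becomes
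\begin{align}\label{eq:twisted}
\Xi^{m,k}_{g,n}&=\sum_T\frac{\prod_e(-a_e)}{|\mathrm{Aut}\,T|}\,(b_T)_*\Big(\Psi^k(v_r)\otimes\bigotimes_e\bD^k(v_e)\Big)-\delta_{m,1}\bD^k_{g,n},\\
\notag
\Psi^k(v_r)&=u^{\chi(v_r)}\exp\Big(-\sum_{j\geq1}\frac{k^j\kappa_j}{j\,u^j}\Big)\prod_h\frac1{u-a_h\psi_h}.
\end{align}
Here $b_T$ is the gluing map, and $h$ runs over the edges and the non-frozen legs at the root.

\begin{corollary}\label{cor:twisted}
We have $\Xi^{m,k}_{g,n}\in R^*(\oM_{g,n+m})\otimes_\QQ\QQ[k,a_1,\dots,a_n,u]$. The coefficient of $u^{2g-2+m-d}$ lies in $R^d$ and is homogeneous of degree $d$ in $k,a_1,\dots,a_n$.
\end{corollary}

\begin{proof}
The class $\widehat\ell$ is linear in $k,a_1,\dots,a_n$. By~\eqref{eq:closed}, $\lambda_h\DR^k_h$ is therefore a homogeneous polynomial of degree $2h$. This gives the homogeneity of each term of~\eqref{eq:twisted}, and Theorem~\ref{thm:main} removes the negative powers of $u$.
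\end{proof}

For $k=0$ and $n\geq1$, the class~\eqref{eq:twisted} is $(-1)^m\Xi^m_{g,n}(-u)$ in the notation of~\cite{BSS}. The unstable non-root vertices there are our non-frozen legs at the root, and the unstable root gives our last term. So the case $k=0$ of Corollary~\ref{cor:twisted} is the main theorem of~\cite{BSS}.

\begin{remark}
The vanishing range cannot be enlarged. Take $n=1$, $k=0$ and $2g-2+m\geq0$. Since $\lambda_h^2=0$ for $h>0$, the class $\lambda_g$ kills all terms of~\eqref{eq:twisted} that contain a DR cycle. Hence the integral of $\lambda_g\Xi^{m,0}_{g,1}|_{u=0}$ equals $a_1^{2g-2+m}\int\lambda_g\psi_1^{2g-2+m}$, which is not zero by~\cite{FP}.
\end{remark}

\section{Proof of the relation}

\subsection{The de Rham bundle}
In this subsection we prove Theorem~\ref{thm:chern}. Every cycle is the push-forward of a combination of fundamental classes of smooth quasi-projective varieties, so we may assume that $B$ is such a variety. We replace $L$ by $\hL$, and if $m=1$ we further twist it by $-aq_1$. This changes none of $\hW$, $Z$ and $\mu$. Thus we assume that
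\begin{equation}\label{eq:balanced}
\text{$L$ has degree $0$ on every tail, and $\deg L=0$ if $m=1$.}
\end{equation}
Then $\hW=W$, and $\mu=q_1^*\ell$ if $m=1$. For a $K$-theory class $E$ of rank $r$ we write $c_u(E)=\sum_iu^{r-i}c_i(E)$.

\begin{lemma}\label{lem:GRR}
We have $W=c_u\big(R\pi_*(L\otimes\omega_\pi(Q))-R\pi_*L\big)$.
\end{lemma}

\begin{proof}
By Grothendieck--Riemann--Roch, the Chern character of the difference is
\[
\pi_*\big(\exp(\ell)(\exp(K)-1)\,\mathrm{td}(T_\pi)\big).
\]
The class $\mathrm{td}(T_\pi)$ differs from $K/(\exp(K)-1)$ by a class supported on the nodes and the frozen points, and $K$ annihilates such classes. So the Chern character is $\pi_*(K\exp(\ell))$. Now apply $\log c=\sum_{j\geq1}(-1)^{j-1}(j-1)!\,\mathrm{ch}_j$.
\end{proof}

By a \emph{connection} we mean an $\cO_B$-linear map $\nabla\colon L\to L\otimes\omega_\pi(Q)$ that satisfies the Leibniz rule for the canonical derivation $d\colon\cO_C\to\omega_\pi$. Connections exist locally on $C$, and $R^1\pi_*\omega_\pi(Q)=0$. They are therefore parametrized by a torsor $\pr\colon\cA\to B$ under the vector bundle $\pi_*\omega_\pi(Q)$.

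A connection on a fiber has a residue at each \emph{special point}, that is, at each frozen point and each branch of a node. The residues at the two branches of a node are opposite. On the normalization of a component, the residues add up to minus the degree of $L$. By~\eqref{eq:balanced}, the residue is zero at the node of every tail, and also at $q_1$ if $m=1$. We call all other special points \emph{free}.

Let $M$ bound the absolute value of the degree of $L$ on all components of all fibers. Let $\cA^\circ\subset\cA$ be the set of \emph{non-resonant} connections, those for which no residue at a free point lies in $\ZZ\cap[-M,M]$.

\begin{lemma}\label{lem:nonres}
The set $\cA^\circ$ is open, and $\pr^*\colon\CH_*(B)\to\CH_*(\cA^\circ)$ is an isomorphism.
\end{lemma}

\begin{proof}
The free points are parametrized by a scheme $N$ finite over $B$, and the residue is a regular function $\rho$ on $\cA\times_BN$. In the dual graph, a free point lies on a cycle or on a path joining two frozen legs. Such a cycle or path gives a section of $\omega_\pi(Q)$ on the fiber with non-zero residue at this point. So $\rho$ is a non-constant affine function on every fiber over $N$.

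It follows that each level set $\{\rho=r\}$ is an affine bundle over $N$. Its Chow group is spanned by the preimages of subvarieties $V\subset N$. The preimage of $V$ is the divisor of the function $\rho-r$ on $\cA\times_BV$. Hence the push-forward $\CH_*(\{\rho=r\})\to\CH_*(\cA)$ is zero.

The complement of $\cA^\circ$ is the image of finitely many level sets under a finite map. It is therefore closed, and its Chow group maps to zero in $\CH_*(\cA)$. Excision and homotopy invariance give $\CH_*(\cA^\circ)=\CH_*(\cA)=\CH_*(B)$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\nabla$ be a non-resonant connection on a fiber, and let $f\neq0$ be a flat section of $L$ or of $L^{-1}$. Then $m=1$, the fiber is of compact type, and $f$ has no zeros.
\end{lemma}

\begin{proof}
Take a component on which $f$ is not identically zero. On its normalization, $f$ can vanish only at special points, and its order at such a point is the residue of $\nabla$ up to sign. These orders lie between $0$ and $M$. So no special point of the component is free. All its residues are then zero, and $f$ has no zeros on it. In particular $f$ is not identically zero on the adjacent components. By connectedness, $f$ has no zeros at all and there are no free points.
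\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chern}]
By Lemma~\ref{lem:nonres} it suffices to prove the identities on $\cA^\circ$, where we have the universal connection.

\emph{The case $m\geq2$.} The derived push-forward of the complex
\[
L\xrightarrow{\ \nabla\ }L\otimes\omega_\pi(Q)
\]
is perfect and commutes with base change. On a fiber, $\mathbb H^0$ is the space of flat sections of $L$. By Serre duality, $\mathbb H^2$ is dual to the space of flat sections of $L^{-1}$ that vanish on $Q$. Both spaces are zero by Lemma~\ref{lem:flat}. So $\mathbb H^1$ is a vector bundle, and $W=c_u(\mathbb H^1)$ by Lemma~\ref{lem:GRR}. This is a polynomial in $u$.

\emph{The case $m=1$.} Write $q=q_1$ and consider the subcomplex $L(-q)\to L\otimes\omega_\pi(q)$. Its $\mathbb H^0$ and the dual of its $\mathbb H^2$ consist of flat sections of $L^{\pm1}$ that vanish at $q$, so they are zero by Lemma~\ref{lem:flat}. Its $\mathbb H^1$ is then a vector bundle $\bV$ of rank $2g$, and Lemma~\ref{lem:GRR} gives $(u+\mu)W=c_u(\bV)$. Dividing by $u+\mu$ with remainder, we get
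\[
W=P+\frac{c_{2g}(\bV\otimes q^*L^{-1})}{u+\mu}.
\]
It remains to show that this Euler class is $Z$.

The quotient of the full complex by the subcomplex is $q^*L$. The connecting map $q^*L\to\bV$ is a section $\sigma$ of $\bV\otimes q^*L^{-1}$. It vanishes on a test scheme if and only if, locally on that scheme, there is a flat section of $L$ that generates $q^*L$. By Lemma~\ref{lem:flat}, the zero scheme $Y$ of $\sigma$ thus represents the condition that $(L,\nabla)$ is a pull-back from the base with its trivial connection. Moreover $Y$ lies over $B^{\ct}$.

Over $B^{\ct}$ we have $\cA^\circ=\cA$, and $L$ defines a section $\alpha$ of the relative Jacobian $J$. Let $J^\natural\to J$ be the space of connections on the Poincar\'e bundle. It is a torsor under the Hodge bundle $\pi_*\omega_\pi(q)=\pi_*\omega_\pi$, and $\cA=\alpha^*J^\natural$. The pair $(\bV\otimes q^*L^{-1},\sigma)$ is pulled back from the corresponding pair on $J^\natural$. There the zero scheme is the section $o\colon B^{\ct}\to J^\natural$ given by the trivial connection, which has the expected codimension $2g$. So the localized Euler class of $\sigma$ is $o^![\cA]$. Now $o$ is a section of the smooth map $J^\natural\to J$ over the zero section $0$ of $J$. Hence $\pr$ identifies $Y$ with $\alpha^{-1}(0)$ and $o^![\cA]$ with the refined class
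\[
0^![B^{\ct}]=\sum_Vn_V[V]\in\CH_*(\alpha^{-1}(0)).
\]
Let $s_V\colon V\to Y$ be the section given by the trivial connection, and let $\overline V$ be the closure of $V$ in $B$. We claim that
\begin{equation}\label{eq:claim}
[s_V(V)]=\pr^*\big(\lambda_g\cap[\overline V]\big)\quad\text{in }\CH_*(\cA^\circ).
\end{equation}
By (Z1) and (Z2) we have $Z=\lambda_g\cap\sum n_V[\overline V]$, so the claim finishes the proof.

We first show that $s_V$ extends to a map from the normalization $\widetilde V$ of $\overline V$ to $\cA$. As $\pr$ is affine, it suffices to extend it over a discrete valuation ring $R$, with uniformizer $t$. Choose a connection $\nabla_0$ over $R$ and a trivializing section $f$ of $L$ on the generic fiber. The trivial connection is $\nabla_0-\nabla_0f/f$. At the generic point of a component of the special fiber we have $f=t^rf_0$, where $f_0$ generates $L$. So $\nabla_0f/f=\nabla_0f_0/f_0$ is regular at that point. Since the special fiber is reduced, $\nabla_0f/f$ is regular over $R$, as required.

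The extended section identifies $\cA\times_B\widetilde V$ with the Hodge bundle, so its class is the pull-back of $\lambda_g\cap[\widetilde V]$. Pushing forward to $\cA$, we see that the closure of $s_V(V)$ has class $\pr^*(\lambda_g\cap[\overline V])$. Since $s_V(V)$ is closed in $Y$, and $Y$ is closed in $\cA^\circ$, restriction to $\cA^\circ$ gives~\eqref{eq:claim}.
\end{proof}

\subsection{The sum over stars}
We return to an arbitrary family.

\begin{lemma}\label{lem:star}
We have
\[
\hW=\sum_S[S]\,W^S\prod_{e\in S}\frac{\hW_e(u+a_e\nu_e)-\hW_e(u)}{\nu_e}.
\]
\end{lemma}

\begin{proof}
Let $\gamma_e$ be any classes attached to the tails. The excess rule gives
\[
\exp\Big(\sum_e[e]\gamma_e\Big)=\sum_A[A]\prod_{e\in A}\frac{\exp(\nu_e\gamma_e)-1}{\nu_e}.
\]
The maximal elements of $A$ form a star $S$. Grouping the terms according to $S$, we get
\begin{equation}\label{eq:exp}
\exp\Big(\sum_e[e]\gamma_e\Big)=\sum_S[S]\prod_{e\in S}\bigg(\frac{\exp(\nu_e\gamma_e)-1}{\nu_e}\,\exp\Big(\sum_{f\subsetneq e}[f]\gamma_f\Big)\bigg).
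\end{equation}
The tails $f\subsetneq e$ are exactly the tails of $(T_e,y_e)$.

The same computation applies to the normal crossings divisor formed by the $T_e$ in the universal curve. There the normal class of $T_e$ is $\tilde\nu_e=\nu_e-[y_e]$. Disjoint tails do not meet, so only stars with at most one element contribute. For a formal variable $z$ we obtain
\[
\exp(z\widehat\ell)=\exp(z\ell)+\sum_e[T_e]\,\frac{\exp(z\widehat\ell_e+za_e\tilde\nu_e)-\exp(z\widehat\ell_e)}{\tilde\nu_e}.
\]
By linearity, this holds with $\exp(z\,\cdot\,)$ replaced by any power series, in particular by $\log(u+\cdot\,)$. We multiply by $K$ and push forward to $B$. The restriction of $K$ to $T_e$ is $K_e$, which annihilates $[y_e]$. So $\tilde\nu_e$ may be replaced by $\nu_e$, and
\[
\frac{\hW}{W}=\exp\Big(\sum_e[e]\gamma_e\Big)\qquad\text{with}\qquad\gamma_e=\frac1{\nu_e}\log\frac{\hW_e(u+a_e\nu_e)}{\hW_e(u)}.
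\]
Applied to the tail $e$, this identity shows that the last exponential in~\eqref{eq:exp} is $\hW_e/W_e$. We multiply~\eqref{eq:exp} by $W$ and use (W2) to conclude.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a class $X$ defined for all families and a system of tail weights $\gamma=(\gamma_e)$, put
\[
X\star\gamma\coloneqq\sum_S[S]\,X^S\prod_{e\in S}\gamma_e.
\]
The points $y'_e$ are frozen on the root of $S$. So the tails of this root are exactly the tails of the whole curve that are disjoint from those in $S$. It follows that
\[
(X\star\gamma)\star\gamma'=X\star(\gamma+\gamma').
\]
Put $\Delta_e=(P_e(u+a_e\nu_e)-P_e(u))/\nu_e$. Theorem~\ref{thm:chern} for the tail $e$ gives
\[
\frac{\hW_e(u+a_e\nu_e)-\hW_e(u)}{\nu_e}=\Delta_e-\frac{a_eZ_e}{(u+\mu_e+a_e\nu_e)(u+\mu_e)}=\Delta_e+\phi_e,
\]
because $\mu_e+a_e\nu_e=\xi_e-a_e\psi'_e$. So Lemma~\ref{lem:star} reads $\hW=W\star(\phi+\Delta)$, and therefore
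\[
W\star\phi=\hW\star(-\Delta).
\]
The root of a non-empty star has at least two frozen points, so $\hW^S=P^S$ by Theorem~\ref{thm:chern}. The empty star contributes $P+\delta_{m,1}Z/(u+\mu)$. Subtracting $\delta_{m,1}Z/(u+\mu)$ from both sides gives~\eqref{eq:main}.
\end{proof}

\section{The twisted double ramification hierarchy}

\subsection{Definition}
Let $\{c_{g,n}\}$ be a CohFT, not necessarily semisimple, with basis $\be_\alpha$, unit $\be_1$ and metric $\eta$. Repeated Greek indices are summed. From now on $k=1$ in~\eqref{eq:L}.

We write the dependent variables as $v^\alpha=\sum_{a\in\ZZ}r^\alpha_ax^{a-1}$. Let $I=((\beta_1,d_1),\dots,(\beta_m,d_m))$. For classes $\Gamma=\{\Gamma_{g,n}\}$ on the spaces $\oM_{g,n+m}$ that are polynomial in $a_1,\dots,a_n$, we set
\[
\langle\Gamma\rangle_I\coloneqq\sum_{g,n}\frac{\varepsilon^{2g}}{n!}\sum_{a_1,\dots,a_n}x^{\deg L}\prod_{i}r^{\alpha_i}_{a_i}\int_{\oM_{g,n+m}}\Gamma_{g,n}\;c_{g,n+m}\Big(\bigotimes_i\be_{\alpha_i}\otimes\bigotimes_j\be_{\beta_j}\Big)\prod_j\psi_{n+j}^{d_j}.
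\]
Here $\deg L=\sum_i(a_i-1)-(2g-2+m)$. Multiplication by $a_i$ acts as $\partial_x\circ x$ on the factor $v^{\alpha_i}$. So $\langle\Gamma\rangle_I$ is a power series in $\varepsilon$ and the $\partial_x^sv^\alpha$, whose coefficients are Laurent polynomials in $x$.

The classical \emph{twisted DR hierarchy} of~\cite{BR} is the system
\begin{equation}\label{eq:twDR}
\frac{\partial v^\alpha}{\partial t^{\beta,d}}=\eta^{\alpha\gamma}\partial_x\big\langle\lambda_g\DR^1_g(a_1,\dots,a_n,0,-\deg L)\big\rangle_{(\beta,d),(\gamma,0)}.
\end{equation}
In~\cite{BR} the cycles are labeled by the orders $a_i-1$.

Let $F(t;\varepsilon)=\sum_g\varepsilon^{2g}F_g(t)$ be the descendant potential, and write $\partial_{\alpha,d}=\partial/\partial t^{\alpha,d}$. By~\cite[Section 4]{BS}, combined with~\cite{BLS,BSS}, there are series $\Omega_{\gamma;\beta,d}$ such that
\begin{equation}\label{eq:DZ}
\partial_{\gamma,0}\partial_{\beta,d}F=\Omega_{\gamma;\beta,d}(w_0,w_1,\dots;\varepsilon)\quad\text{for}\quad w^\alpha_s=\eta^{\alpha\gamma}\partial_{\gamma,0}\partial_{1,0}^{s+1}F.
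\end{equation}
The coefficient of $\varepsilon^{2g}$ in $\Omega_{\gamma;\beta,d}$ is a power series in $w_0$ and a polynomial in $w_1,w_2,\dots$. By the dilaton equation it is homogeneous of degree $2g$, where $\deg w_s=s$. The \emph{DZ hierarchy} is the system
\[
\frac{\partial w^\alpha}{\partial t^{\beta,d}}=\eta^{\alpha\gamma}\partial_x\Omega_{\gamma;\beta,d}(w,\partial_xw,\dots;\varepsilon).
\]

\subsection{Statement and proof}
For $m\geq2$ put $\Theta_I=\langle\Xi^{m,1}\rangle_I$. By Corollary~\ref{cor:twisted} this series contains no negative powers of $u$, so we can define $\theta_I=\Theta_I|_{u=0}$.

\begin{theorem}\label{thm:hierarchy}
For every CohFT, the change of variables $w^\alpha=\eta^{\alpha\gamma}\theta_{(\gamma,0),(1,0)}$ transforms the twisted DR hierarchy into the DZ hierarchy. It has the form
\[
w^\alpha=v^\alpha+\sum_{g\geq1}\varepsilon^{2g}f^\alpha_g,
\]
where $f_g^\alpha$ is a differential polynomial in $v$ with coefficients in $\CC[x^{-1}]$, homogeneous of degree $2g$ for $\deg\partial_x=\deg x^{-1}=1$.
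\end{theorem}

Such a transformation is invertible. By the DR/DZ equivalence, the twisted and untwisted DR hierarchies are thus equivalent as well. For the trivial CohFT a dimension count gives $w=v+\varepsilon^2/(24x^2)$, in agreement with~\cite{BR,BRS}.

We need to know how $\Xi$ changes when a point is frozen.

\begin{lemma}\label{lem:freeze}
Consider a family with $m\geq2$ and a further section $p$ of the smooth locus, disjoint from $Q$. Put $\xi=p^*\ell$, and let $\Xi^+$ be the class $\Xi$ with $p$ frozen. Then
\[
\Xi^+=(u+\xi)\,\Xi+\sum_{e\ni p}[e]\,a_eZ_e\,\Xi^{(e)}.
\]
Here $\Xi^{(e)}$ is the class $\Xi$ of the closure of the complement of $T_e$, with the line bundle $L(a_ey'_e)$ and with $y_e'$ not frozen.
\end{lemma}

\begin{proof}
Sort the stars in~\eqref{eq:Xi} according to the position of $p$. By (W3),
\begin{equation}\label{eq:sort}
\Xi=\frac{\Xi^+}{u+\xi}+\sum_{f\ni p}[f]\,\phi_f\,\Xi^{\{f\}}.
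\end{equation}
For $e\subsetneq f$, let the subscript $f/e$ refer to the closure of $T_f\setminus T_e$ with the line bundle $L(a_ey'_e)$. We use the splitting formula
\begin{equation}\label{eq:split}
(\mu_f-\xi)Z_f=\sum_{p\in e\subsetneq f}[e]\,a_eZ_eZ_{f/e},
\end{equation}
which for stable curves goes back to~\cite{BSSZ,CSS}. To prove it, note that the fibers of $\hL_f(-a_fy_f)$ at $y_f$ and at $p$ have first Chern classes $\mu_f$ and $\xi+\sum_{p\in e\subsetneq f}a_e[e]$. These fibers are isomorphic where the bundle is trivial along $T_f$. By (Z1) and (Z2), the two classes have the same product with $Z_f$. Finally, on the locus of $e$ the Jacobian is a product, so $Z_f$ restricts to $Z_eZ_{f/e}$.

Multiply~\eqref{eq:sort} by $u+\xi=(u+\mu_f)-(\mu_f-\xi)$ and apply~\eqref{eq:split}. This gives
\[
(u+\xi)\Xi-\Xi^+=-\sum_{e\ni p}[e]\,a_eZ_e\bigg(\frac{\Xi^{\{e\}}}{u+\xi_e-a_e\psi'_e}+\sum_{f\supsetneq e}[f]\,\phi_{f/e}\,\Xi^{\{f\}}\bigg).
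\]
The expression in parentheses is $\Xi^{(e)}$, by (W1) and~\eqref{eq:sort} for the point $y'_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
By Corollary~\ref{cor:twisted}, $\Xi^{2,1}_{g,n}|_{u=0}$ has degree at most $2g$ in the $a_i$, and it equals $1$ for $g=0$. This gives the stated form of $w^\alpha$.

\emph{The flows.} Apply Lemma~\ref{lem:freeze} to the bundle~\eqref{eq:L} on $\oM_{g,n+m+1}$, with $p$ the last marked point. Then $\xi=0$, and $\Xi^{(e)}$ is again a class $\Xi^{m,1}$, in which $y'_e$ has weight $a_e$. Set $u=0$ and integrate against the CohFT, with $\be_\beta\psi^d$ at $p$. By the factorization property, the sum over $e$ replaces one factor $r^\alpha_a$ of $\theta_I$ by the coefficient of $x^{a-1}$ in the right-hand side of~\eqref{eq:twDR}. Hence, along the flows~\eqref{eq:twDR},
\begin{equation}\label{eq:flows}
\frac{\partial\theta_I}{\partial t^{\beta,d}}=\theta_{I,(\beta,d)}.
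\end{equation}

\emph{Comparison with $F$.} The exponential of $\kappa$-classes in~\eqref{eq:twisted} is produced in the standard way by additional marked points with the insertion
\[
\psi\Big(1-\exp\sum_{j\geq1}\frac{\psi^j}{j\,u^j}\Big)\be_1=-\frac{\psi^2}{u-\psi}\,\be_1 .
\]
The root carries the factor $(u/x)^{\chi(v_r)}$. Summing~\eqref{eq:twisted} over all trees, we therefore get
\begin{equation}\label{eq:F}
\Theta_I=(u/x)^{m-2}\,(\partial_IF)(t;\varepsilon u/x),\qquad\partial_I=\prod_j\partial_{\beta_j,d_j},
\end{equation}
where $t(\psi)=\sum_d t^{\alpha,d}\be_\alpha\psi^d$ is given by
\[
t(\psi)=-\frac{\psi^2}{u-\psi}\,\be_1+\frac ux\,\frac1{u-\psi\,x\partial_x}\Big(xv^\alpha-\eta^{\alpha\gamma}x\partial_x\langle\bD^1\rangle_{(\gamma,0)}\Big)\be_\alpha .
\]
The substitution is well defined for dimension reasons.

Apply $x\partial_x$ to~\eqref{eq:F}. By the dilaton equation, the powers of $u/x$ contribute the derivative of $\partial_IF$ in the direction $t(\psi)-\psi\be_1$. The total direction is
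\[
t(\psi)-\psi\be_1+x\partial_xt(\psi)=u\,\frac{t(\psi)-t(0)}{\psi}.
\]
The string equation now gives
\[
\partial_x\Theta_I=\Theta_{I,(1,0)}-\frac ux\Big(\sum_{j\colon d_j>0}\Theta_{I_j}+\text{const}\Big),
\]
where $I_j$ is obtained from $I$ by lowering $d_j$ by one, and the constant occurs only for $m=2$. Setting $u=0$, we obtain
\begin{equation}\label{eq:string}
\partial_x\theta_I=\theta_{I,(1,0)}.
\end{equation}

\emph{Conclusion.} Substitute the above $t$ and $\varepsilon u/x$ into~\eqref{eq:DZ}. By~\eqref{eq:F} and the homogeneity of $\Omega_{\gamma;\beta,d}$, the powers of $u/x$ cancel. So $\Theta_{(\gamma,0),(\beta,d)}$ is the value of $\Omega_{\gamma;\beta,d}(\,\cdot\,;\varepsilon)$ at
\[
w_s^\alpha=\eta^{\alpha\gamma}\Theta_{(\gamma,0),(1,0),\dots,(1,0)},
\]
with $(1,0)$ repeated $s+1$ times. None of these series contains negative powers of $u$. Setting $u=0$ and using~\eqref{eq:string}, we get $\theta_{(\gamma,0),(\beta,d)}=\Omega_{\gamma;\beta,d}(w,\partial_xw,\dots;\varepsilon)$. Finally, \eqref{eq:flows} and~\eqref{eq:string} give
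\[
\frac{\partial w^\alpha}{\partial t^{\beta,d}}=\eta^{\alpha\gamma}\theta_{(\gamma,0),(1,0),(\beta,d)}=\eta^{\alpha\gamma}\partial_x\theta_{(\gamma,0),(\beta,d)}=\eta^{\alpha\gamma}\partial_x\Omega_{\gamma;\beta,d}.\qedhere
\]
\end{proof}

\end{document}
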